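\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Entangling Topological Qubits Without Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when two topological qudits can be entangled by braiding with exactly zero leakage. We first show, for irreducible qudits of any dimension, that a system in which no braid leaks is of Ising type. We then allow some braids to leak. For every encoding of two qubits in two groups of Fibonacci anyons, we determine the leakage free braids and find that none is entangling. This proves a conjecture of Cui, Tian, Vasquez, Wang and Wong. Their more general conjecture, which excludes such gates for all universal anyons, turns out to be false. A braid with $120$ exchanges gives an exact controlled-$Z$ gate on the standard qubits of $SU(2)_{13}$, and infinitely many other levels have exact entangling gates on qudits. Universal quantum computation by braiding alone is therefore possible with no leakage at all.
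\end{abstract}

\section{Introduction}

In a topological quantum computer, information is stored in the fusion channels of small groups of anyons and processed by braiding. For many anyon models, braids approximate any desired gate~\cite{FLW}. However, a braid which mixes two groups usually sends some amplitude out of the computational space. This leakage can be made small, and one would like to know whether it can be made zero.

Ainsworth and Slingerland~\cite{AS} raised two questions. The first is \emph{`When are all braids leakage free?'}. They answered it for qubits and qutrits, where only Ising-like qubits survive. The second is \emph{`Can a universal model have even one leakage free entangling braid?'}. Cui, Tian, Vasquez, Wang and Wong~\cite{Cui} studied this for six Fibonacci anyons. They found a group of leakage free braids, none of them entangling, and conjectured that no entangling one exists. They also conjectured that an anyon type admits a leakage free entangling braid if and only if all its braid group images are finite. Recent work on the Fibonacci case gives longer searches and a lower bound on nonzero leakage~\cite{FM}. Exact gates are known if measurements are added~\cite{BL}.

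Here we answer the first question for irreducible qudits of all dimensions, prove the Fibonacci conjecture and disprove the general one. The second question thus has a positive answer, although not for Fibonacci qubits.

We begin by fixing the setting and stating the results. Section~\ref{sec:ising} treats systems in which no braid leaks. Section~\ref{sec:fib} treats Fibonacci anyons, using Hodge theory on a moduli space of anyon positions. Section~\ref{sec:gates} constructs the exact gates. These three sections are independent. We end with the cases that remain open.

\subsection{Two-qudit systems and leakage free gates}

A qudit is the fusion space of a group of identical anyons with fixed total charge. Take two qudits $V_1,V_2$, made of $n_1,n_2\ge3$ anyons, and fix the total charge of all $n=n_1+n_2$ anyons. The computational space $V_1\otimes V_2$ lies in the full fusion space, which carries a representation $\rho$ of the braid group $B_n$, with generators $\tau_1,\dots,\tau_{n-1}$. A braid is \emph{leakage free} if it preserves $V_1\otimes V_2$. It is then \emph{entangling} unless it acts there as a product $A\otimes B$, possibly followed by a swap of the factors.

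\begin{theorem}\label{th:ising}
Let $\rho$ be a unitary representation of $B_n$ on $V_1\otimes V_2$ in which $\tau_i$ acts only on $V_1$ for $i<n_1$ and only on $V_2$ for $i>n_1$. Suppose that $V_1$ is irreducible under $B_{n_1}$ and $\dim V_1\ge2$. Then $\rho$ is of Ising type: there is a phase $\alpha$ with
\[
\rho(\tau_i)=\alpha\,\frac{1+x_i}{\sqrt2},\qquad x_i^2=-1,\qquad x_ix_{i+1}=-x_{i+1}x_i,\qquad x_ix_j=x_jx_i\quad(|i-j|\ge2).
\]
Moreover $n_1$ is odd, $\dim V_1=2^{(n_1-1)/2}$, and the image of $\rho$ is finite up to phases.
\end{theorem}

\begin{theorem}\label{th:fib}
Two Fibonacci qudits admit no leakage free entangling braid if $n\le8$, or if $n=9$ and the total charge is trivial.
\end{theorem}

A Fibonacci qubit has three or four anyons, so this covers all two-qubit systems. It also covers all qubit-qutrit systems. The Fibonacci conjecture of~\cite{Cui} is the case of $3+3$ anyons with trivial total charge.

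\begin{theorem}\label{th:gates}
Consider the spin $\frac12$ anyons of $SU(2)_k$.
\begin{itemize}
\item[(a)] For $k=13$ and two $3$-anyon qubits of total spin $0$, the braid $(\tau_3^4\,\tau_2\tau_1^2\tau_2)^{15}$ is leakage free and acts as the controlled-$Z$ gate.
\item[(b)] Let $k=2s-2$, where $s$ has at least two distinct prime factors. Then there are two identical qudits and a braid which acts on them as a leakage free entangling gate, independent of the total charge.
\end{itemize}
In both cases, braiding within a qudit is universal for that qudit.
\end{theorem}

\section{Systems in Which No Braid Leaks}\label{sec:ising}

The analysis in~\cite{AS} relies on lists of low-dimensional representations. We will prove Theorem~\ref{th:ising} by studying the image $\Gamma$ of the pure braid group instead. Recall that the conjugates of $\tau_1$ are the half twists along arcs joining two anyons. Two half twists with the same endpoints are conjugate by a pure braid.

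\subsection{Pure braids commute up to sign}

Let $Z_j$ be the full twist of the first $j$ strands and $L_j=Z_jZ_{j-1}^{-1}=\tau_{j-1}\cdots\tau_1^2\cdots\tau_{j-1}$. Put $a=n_1$. By Schur's lemma $\rho(Z_a)$ is scalar. So $\rho(L_a)$ is proportional to $\rho(Z_{a-1})^{-1}$ and commutes with $\rho(\tau_a)$. From $L_{a+1}=\tau_aL_a\tau_a$ we get
\[
\rho(\tau_a^2)=\rho(L_{a+1})\rho(L_a)^{-1}.
\]
Here $L_a$ acts only on $V_1$, while $L_{a+1}$ commutes with $B_a$ and therefore acts only on $V_2$. Thus $\rho(\tau_a^2)$ is a product operator. Each standard pure braid generator either lies in $B_{n_1}\times B_{n_2}$ or is conjugate to $\tau_a^2$ under this group. Hence $\Gamma$ consists of product operators.

It follows that every half twist with endpoints $1,2$ acts only on $V_1$, and every half twist with endpoints $n-1,n$ acts only on $V_2$. Conjugating, we see that \emph{half twists with disjoint endpoints have commuting images}, even when their arcs cross. Relations of this kind define a quotient of $B_n$ studied by Moishezon and Teicher~\cite{Teicher}, and the next step parallels its known structure.

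Let $\Gamma_{ij}$ be generated by the images of the squares of all half twists with endpoints $i,j$. It is normal in $\Gamma$. Put $x_i=\rho(\tau_i^2)$ and $\kappa=x_1x_2x_1^{-1}x_2^{-1}$, so that $\kappa\in\Gamma_{12}\cap\Gamma_{23}$. The element
\begin{equation}\label{eq:Z3}
Z_3=\tau_1^2\,(\tau_2\tau_1^2\tau_2^{-1})\,\tau_2^2
\end{equation}
commutes with $\tau_1$, so $x_1$ and $x_2$ commute modulo $\Gamma_{13}$, that is, $\kappa\in\Gamma_{13}$. Thus $\kappa$ commutes with all half twists having at most one endpoint in $\{1,2,3\}$, and these generate $B_n$. As $\kappa$ acts only on $V_1$, it is scalar. Conjugation by $\tau_1\tau_2\tau_1$ exchanges $x_1$ and $x_2$, so $\kappa=\pm1$.

Any two half twists whose arcs meet only in one endpoint are simultaneously conjugate to $\tau_1,\tau_2$. So $x_1$ commutes with every standard generator of $\Gamma$ up to a power of $\kappa$, and by conjugation $\Gamma$ is abelian modulo $\kappa$. Consequently the commutator of the squares of two half twists is $\kappa$ if they share exactly one endpoint, and $1$ otherwise.

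\subsection{Only Ising qudits remain}

We need an averaging principle. \emph{Let $l\in\{2,3\}$. If $z$ lies in the algebra generated by $\rho(B_l)$ and commutes with $\rho(B_l)$ and $\Gamma$, then $z$ is scalar.} Indeed, $z$ commutes with every braid whose permutation preserves $\{1,\dots,l\}$, so its conjugates $z_I$ are indexed by the $l$-element subsets $I$ of $\{1,\dots,n\}$. For $S=\{1,\dots,n_1\}$, the sum $\sum_{I\subset S}z_I$ acts only on $V_1$ and commutes with $B_{n_1}$, so it is scalar. By conjugation this holds for every $S$ of size $n_1$. Since $l\le n_1\le n-l$, the inclusion matrix of $l$-subsets in $n_1$-subsets has rank $\binom nl$~\cite{Gottlieb}. Each $z_I$ is therefore a linear combination of these sums, as required.

If $\kappa=1$, the principle shows that $x_1$, and hence all of $\Gamma$, is scalar. A second application makes $\rho(\tau_1)$ scalar, contrary to our assumption on $V_1$. So $\kappa=-1$, and the principle shows that $x_1^2$ and $\rho(Z_3)$ are scalar.

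Multiply the generators by a common phase so that $x_i^2=-1$. By~(\ref{eq:Z3}), $\rho(\tau_2)x_1\rho(\tau_2)^{-1}=c\,x_2x_1$ for a scalar $c$, and squaring gives $c=\pm1$. Multiplying the generators by $\sqrt{-1}$ changes the sign of $c$, so we may take $c=1$. By conjugation,
\[
\rho(\tau_i)\,x_j\,\rho(\tau_i)^{-1}=x_ix_j\qquad(|i-j|=1).
\]
The group generated by the $x_j$ is thus normalized by all braids, so it equals $\Gamma$. The operator $u_i=(1+x_i)/\sqrt2$ conjugates every $x_j$ in the same way as $\rho(\tau_i)$ does. By the principle, $u_1^{-1}\rho(\tau_1)$ is scalar, and conjugating gives the formula in the theorem.

After our rescaling $\Gamma$ is finite, hence so is the whole image. Finally, $x_1,\dots,x_{n_1-1}$ generate $\End(V_1)$. If $n_1$ were even, $x_1x_3\cdots x_{n_1-1}$ would commute with all of them and be scalar, yet it anticommutes with $x_{n_1}$. So $n_1$ is odd, and the relations define a simple Clifford algebra of dimension $2^{n_1-1}$. This proves Theorem~\ref{th:ising}.

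All odd $n_1,n_2$ occur, for Ising anyons with trivial total charge. Irreducibility cannot be dropped, since any unitary solution of the Yang--Baxter equation gives a representation on a tensor product.

\section{Leakage Free Gates for Fibonacci Anyons}\label{sec:fib}

The idea is to describe the computational space geometrically. We will attach a line in the fusion space to each configuration of the anyons. This line will have nontrivial charge inside a given curve exactly when that curve has been pinched, up to fifth powers of Dehn twists. A leakage free braid must then preserve the curve in the same sense.

\subsection{Fusion spaces and curves}

Call the nontrivial charge $\epsilon$. Put $m=n$ if the total charge is trivial. Otherwise add an anyon at infinity and put $m=n+1$. The fusion space is then the space $F_m$ of $m$ anyons on a sphere. Up to phases, $B_n$ acts through a projective representation of the mapping class group $\Mod_m$ of the sphere with $m$ marked points.

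A \emph{curve} will mean an isotopy class of simple closed curves with at least two marked points on each side. A \emph{multicurve} is a set of disjoint curves. Let $P_c$ project onto trivial charge inside the curve $c$, and let $T_c$ be the Dehn twist. We use the following standard properties (see e.g.~\cite{Cui,DM,Godfard}).
\begin{enumerate}
\item We have $gP_cg^{-1}=P_{gc}$. Up to a scalar, $T_c$ acts as $(1-P_c)+\zeta P_c$, where $\zeta$ is a primitive fifth root of unity.
\item If $c$ separates $a$ points from $b$ points, pinching it gives spheres with $a+1$ and $b+1$ marked points, and
\begin{equation}\label{eq:factor}
\ker P_c=F_{a+1}\otimes F_{b+1},\qquad \im P_c=F_a\otimes F_b .
\end{equation}
This is compatible with the stabilizer of $c$ and with the projectors of curves disjoint from $c$. On $\im P_c$ the two new points are forgotten, and a curve left with only one point on a side has projector $0$. Also $\dim F_2=\dim F_3=1$.
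\item For two curves meeting twice on the sphere with four points, $\tr P_cP_{c'}=(\zeta+\zeta^{-1})^{-2}$.
\end{enumerate}
The pure mapping class group, which fixes each marked point, acts irreducibly. Indeed, the projectors are polynomials in the twists and they separate the standard fusion tree basis. By property 3 they also link any tree with a trivial edge, in both directions, to the tree in which that edge carries $\epsilon$.

Let $N\subset\Mod_m$ be the normal subgroup generated by all $T_c^5$. It acts by scalars. For a multicurve $C$, put $W_C=\bigcap_{c\in C}\ker P_c$. We will prove that
\begin{equation}\label{eq:main}
\{g\in\Mod_m: gW_C=W_C\}=N\cdot\Stab(C)\qquad(4\le m\le9).
\end{equation}

This implies Theorem~\ref{th:fib}. If the total charge is trivial, or if one qudit has trivial charge, the computational space is one of the two spaces in~(\ref{eq:factor}), with $c$ surrounding a qudit. By unitarity, a braid preserves one of them exactly when it preserves the other, so we take $C=\{c\}$. In the remaining case the computational space is $W_C$, where $C$ consists of the two curves around the qudits. In all cases property 2 shows that $\Stab(C)$ acts by product operators and swaps.

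The physical model has $\zeta=e^{\pm4\pi i/5}$. However, properties 1--3 and statement~(\ref{eq:main}) are unchanged when a field automorphism of $\mathbb C$ is applied to all matrices. From now on we take $\zeta=e^{2\pi i/5}$.

\subsection{A Hodge structure on the fusion space}

We recall the twisted moduli space, for which see~\cite{DM}. Let $X_m$ be the quotient by $N$ of the augmented Teichm\"uller space, in which multicurves may be pinched. The twists in a multicurve $C$ generate $(\mathbb Z/5)^{|C|}$ modulo $N$, as one sees from their action on fusion trees with at most one trivial edge. So $X_m$ is a connected complex manifold of dimension $m-3$, with fifth roots of the usual node parameters among its local coordinates. We choose the handedness of $T_c$ so that it multiplies the coordinate of its node by $e^{2\pi i/5}$.

The group $\Mod_m/N$ acts properly on $X_m$. The quotient by the pure group is the projective variety $\overline M_{0,m}$, in which the unpinched spheres form an affine open set $M_{0,m}$. Pinching $C$, and possibly further curves, gives a closed connected submanifold $D_C\subset X_m$ of codimension $|C|$. We have $gD_C=D_{gC}$, and $D_C=D_{C'}$ exactly when $C'\in N\cdot C$. For a single curve, gluing gives a surjective local biholomorphism $X_{a+1}\times X_{b+1}\to D_c$. Forgetting a point gives a holomorphic map $X_{a+1}\to X_a$. The spaces $X_2$ and $X_3$ are points.

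Our main input is a theorem of Godfard~\cite{Godfard}: the genus zero $SO(3)$ quantum representations of odd level carry polarized complex variations of Hodge structure, for each choice of the primitive root of unity. The Fibonacci representations are those of level $5$. The variation extends over the pinched spheres in $X_m$, because the local monodromy there is trivial~\cite{Schmid}.

Explicitly, $F_m$ has an invariant nondegenerate Hermitian form $Q$ and a $Q$-orthogonal decomposition $F_m=\bigoplus_pH^p_x$. The decomposition depends smoothly on $x\in X_m$ and is equivariant under the pure group. The forms $(-1)^{p+1}Q$ on the $H^p$ are positive definite, and together they define an inner product $\langle\,,\rangle$ with norm $|\cdot|$. The ordinary derivative of $F_m$-valued functions splits as
\[
d=\theta+\nabla+\theta^*.
\]
Here $\nabla$ is a unitary connection on each $H^p$, the $(1,0)$-form $\theta$ maps $H^p$ to $H^{p+1}$, and $\theta^*$ is its adjoint. We number the degrees so that the lowest is $0$, changing the sign of $Q$ if necessary.

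The identity $d^2=0$ has the following consequences. The connection makes the $H^p$ holomorphic bundles, $\theta$ is holomorphic, and $\theta_\xi\theta_\eta=\theta_\eta\theta_\xi$ for tangent vectors $\xi,\eta$. Further, let $\sigma$ be a holomorphic section of $H^p$ over a disc with tangent $\xi=\partial_z$. At a point where $|\sigma|=1$ and $\nabla\sigma=0$,
\begin{equation}\label{eq:curv}
\partial_z\partial_{\bar z}\log|\sigma|^2=|\theta_\xi^*\sigma|^2-|\theta_\xi\sigma|^2 .
\end{equation}

We also use the standard uniqueness property. For an irreducible projective representation, over $X_m$ or a product of such spaces, two such structures differ by a shift of degrees. Indeed, by the theorem of the fixed part~\cite{Schmid}, the Hodge components of the identity map between them are constant and invariant. By Schur's lemma only one is nonzero.

\subsection{The two lowest Hodge bundles}

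The twist $T_c$ fixes $D_c$ pointwise, so along $D_c$ the projector $P_c$ preserves each $H^p$. We claim that for every $m$:
\begin{itemize}
\item[(A)] $H^0$ is a line, and $H^p=0$ for $p>m/2-1$.
\item[(B)] Along $D_c$ we have $H^0\subset\ker P_c$, and the lowest degree in $\im P_c$ is $1$.
\item[(C)] The map $\theta:TX_m\to\Hom(H^0,H^1)$ is an isomorphism everywhere.
\end{itemize}
For $m=4,5$ this expresses the known complex hyperbolic structures, going back to Deligne--Mostow and Hirzebruch, whose holonomy Deroin and March\'e identified with the Fibonacci representation~\cite{DM}. We prove all cases by induction. The cases $m=2,3$ are trivial.

\subsubsection{Four points}

The trace in property 3 now exceeds $1$, which is impossible for two rank one orthogonal projectors of a definite form. So $Q$ is indefinite and there are two Hodge lines. Irreducibility gives $\theta\ne0$, so they are $H^0$ and $H^1$.

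The quotient of $X_4$ by the pure group is a sphere with three orbifold points of order $5$. Its cotangent bundle has degree $-2+3\cdot\frac45=\frac25$. By~(\ref{eq:curv}), $\Hom(H^0,H^1)$ has negative degree. So the zeros of $\theta$ have total degree less than $\frac25$, which excludes zeros at ordinary points.

At the point $D_c$, the twist acts on $\Hom(H^0,H^1)$ by $\zeta^{\pm1}$. If $\theta$ vanishes there to order $j$, equivariance gives $j+1\equiv\pm1 \pmod 5$. Since $j/5<\frac25$, we must have $j=0$ and the sign $+$. This proves (C), and shows that $H^1=\im P_c$ at $D_c$, which is (B).

\subsubsection{Five or more points}

Restrict to $D_c$ and pull back to $X_{a+1}\times X_{b+1}$. By uniqueness, each space in~(\ref{eq:factor}) carries the tensor product of the Hodge structures of its factors, up to a shift. For $\im P_c$ these are pulled back by the forgetful maps. By induction, the lowest pieces of the two spaces are lines $\ell\subset\ker P_c$ and $\ell'\subset\im P_c$.

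To compare their degrees, take another curve $c'$ disjoint from $c$, and a point of $D_{\{c,c'\}}$. By (B) for the factors and property 2, both lines lie in $\ker P_{c'}$ at this point. They are therefore the lowest pieces of $\ker P_{c'}\cap\ker P_c$ and $\ker P_{c'}\cap\im P_c$. But along $D_{c'}$, the space $\ker P_{c'}$ is itself a tensor product, with $c$ a curve in one factor. Statement (B) for that factor gives $\deg\ell'=\deg\ell+1$.

Hence $\ell=H^0$ and $\ell'=H^1\cap\im P_c$, which proves (B). The highest degrees in the two spaces of~(\ref{eq:factor}) are at most $\frac{a-1}2+\frac{b-1}2$ and $1+\frac{a-2}2+\frac{b-2}2$. Both equal $m/2-1$, which proves (A).

By induction, $\theta$ maps $TD_c$ isomorphically onto $\Hom(H^0,H^1\cap\ker P_c)$. The normal line $\mathcal N$ of $D_c$ is the $\zeta$-eigenline of $T_c$ in $TX_m$. By equivariance, $\theta$ restricts to a map
\[
\nu:\mathcal N\to\Hom(H^0,\ell').
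\]
So the bundles in (C) have equal rank, and along $D_c$ it suffices to show that $\nu$ has no zeros. Wherever a second curve $c'$ is pinched, $\mathcal N$ is tangent to $D_{c'}$, so $\nu\ne0$ there.

If $m\ge6$, any zeros of $\nu$ would thus give a compact hypersurface of positive dimension in the affine variety $M_{0,a+1}\times M_{0,b+1}$. This is impossible.

If $m=5$, we count orbifold degrees on the quotient of $D_c$. The boundary curves of $\overline M_{0,5}$ have self-intersection $-1$, so $\mathcal N$ has degree $-\frac15$. The lines $\ell'=\im P_c$ and $\det(\ker P_c)$ are constant. So $\Hom(H^0,\ell')^{\otimes2}$ has the same degree as $\Hom(H^0,H^1\cap\ker P_c)\cong TD_c$, namely $-\frac25$. Thus $\nu$ is a nonzero map between line bundles of equal degree, and it has no zeros.

The zeros of the determinant of the map in (C) now project to a compact hypersurface in the affine variety $M_{0,m}$, of dimension at least $2$. So there are none, and the induction is complete.

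\subsection{A bound on the top Hodge bundle}

From now on $m\le9$, so that $F_m=H^0\oplus H^1\oplus H^2\oplus H^3$. Define a metric on $X_m$ by $|\xi|=|\theta_\xi\omega|$, where $\omega$ is a unit vector in $H^0$. It is positive definite by (C). It is complete because the pure group acts by isometries with compact quotient. We will show that
\begin{equation}\label{eq:schwarz}
|\theta_\xi^*u|\le|\xi|\,|u|\qquad(u\in H^3).
\end{equation}
For $m\le7$ there is nothing to prove, as $H^3=0$. In general we use a maximum principle in the manner of the Ahlfors--Schwarz lemma.

Let $\lambda$ be the maximum of $|\theta^*_\xi u|^2$ over all points and all unit vectors $\xi,u$. It is attained by compactness of the quotient, and we may assume $\lambda>0$. At a maximum there is a unit vector $w\in H^2$ with
\[
\theta_\xi^*u=\sqrt\lambda\,w,\qquad \theta_\xi w=\sqrt\lambda\,u.
\]
Put $e=\theta_\xi\omega$ and $\psi=\langle\,\cdot\,,u\rangle$. Take a holomorphic disc with tangent $\xi$ at its center. Extend $\omega,e,w,\psi$ to holomorphic sections of $H^0,H^1,H^2,(H^3)^*$ over the disc, with zero covariant derivative at the center. By (C) there is a holomorphic section $\Xi$ of $TX_m$ over the disc with $\theta_\Xi\omega=e$. The definition of $\lambda$ gives
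\[
|\psi(\theta_\Xi w)|^2\le\lambda\,|\psi|^2\,|w|^2\,|e|^2\,|\omega|^{-2},
\]
with equality at the center. The logarithm of the left side is harmonic near the center. So the logarithm of the right side has nonnegative Laplacian there. By~(\ref{eq:curv}), with the opposite sign for the dual bundle, this reads
\begin{equation}\label{eq:max}
0\le-\lambda+\bigl(|\theta_\xi^*w|^2-\lambda\bigr)+\bigl(1-|\theta_\xi e|^2\bigr)+1 .
\end{equation}
By (C), every unit vector of $H^1$ is $\theta_\eta\omega$ for a unit vector $\eta$. Since the components of $\theta$ commute,
\[
|\langle\theta_\eta\omega,\theta_\xi^*w\rangle|
=\lambda^{-1/2}|\langle\theta_\xi\theta_\xi\theta_\eta\omega,u\rangle|
=\lambda^{-1/2}|\langle\theta_\xi e,\theta_\eta^*u\rangle|\le|\theta_\xi e| .
\]
Hence $|\theta_\xi^*w|\le|\theta_\xi e|$, and~(\ref{eq:max}) gives $\lambda\le1$. This is~(\ref{eq:schwarz}).

\subsection{The leakage free subgroup}

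We can now show that, for a nonempty multicurve $C$,
\begin{equation}\label{eq:locus}
\{x\in X_m:H^0_x\subset W_C\}=D_C .
\end{equation}
The inclusion $\supset$ is (B). For the converse we use a gradient flow on a spacelike manifold. Related methods were used over Riemann surfaces by Collier, Tholozan and Toulisse~\cite{CTT} and by Filip~\cite{Filip}. We write $Q(v)$ for $Q(v,v)$.

\subsubsection{A complete spacelike manifold}

Let $Y$ be the set of pairs consisting of a point $x\in X_m$ and a $Q$-negative line in $H^0_x\oplus H^3_x$. It is a bundle of balls over $X_m$, so it is connected. By (C), its real dimension is $2(\dim H^1+\dim H^3)$, which is the positive index of the real form $\mathrm{Re}\,Q$.

Represent the line by $y=y_0+y_3$ with $Q(y)=-1$, so that $|y_0|^2=1+|y_3|^2$. Along a path in $Y$, choose the phase of $y$ so that $Q(\dot y,y)=0$. If $\xi$ is the $(1,0)$ part of the velocity in $X_m$, then
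\[
\dot y=\nabla y_0+\theta_\xi y_0+\theta_\xi^*y_3+\nabla y_3,
\]
with terms of degrees $0,1,2,3$. As $H^0$ is a line, the condition $Q(\dot y,y)=0$ gives $|\nabla y_0|\,|y_0|\le|\nabla y_3|\,|y_3|$. Together with~(\ref{eq:schwarz}), this yields
\[
Q(\dot y)\ge|\xi|^2+\frac{|\nabla y_3|^2}{1+|y_3|^2}.
\]
So $Q(\dot y)$ defines a Riemannian metric on $Y$. A bounded set has bounded projection to $X_m$ and bounded $\operatorname{arcsinh}|y_3|$. It is therefore relatively compact, and $Y$ is complete.

The velocities $\dot y$ at $y$ form a real subspace $S_y\subset F_m$ which is positive definite of the largest possible dimension. Its orthogonal complement for $\mathrm{Re}\,Q$ is thus negative definite. Hence the orthogonal projection $v^\top$ of any $v\in F_m$ to $S_y$ satisfies
\begin{equation}\label{eq:proj}
Q(v^\top)\ge Q(v).
\end{equation}

\subsubsection{A connected zero set}

Along $D_C$, both $W_C$ and its $Q$-orthogonal complement $W_C^\perp$ are sums of their Hodge pieces. By (B) and (C), $\Hom(H^0,H^1\cap W_C)$ corresponds to the tangent vectors fixed by all the twists in $C$, that is, to $TD_C$. So $\dim(H^1\cap W_C^\perp)=|C|$. Fix a maximal positive definite complex subspace $\Pi\subset W_C^\perp$. Then
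\begin{equation}\label{eq:dim}
\dim\Pi=|C|+\dim(H_x^3\cap W_C^\perp)\qquad(x\in D_C).
\end{equation}

Let $\pi$ be the $Q$-orthogonal projection onto $\Pi$. Put $f=Q(\pi y)$, a smooth nonnegative function on $Y$, and let $Z$ be its zero set. By~(\ref{eq:proj}), no nonzero vector of $\Pi$ is orthogonal to $S_y$, so $\pi:S_y\to\Pi$ is onto. Thus $Z$ is a submanifold of real codimension $2\dim\Pi$.

The gradient of $f$ is $2(\pi y)^\top$. So~(\ref{eq:proj}) also gives $|\operatorname{grad}\sqrt f|\ge1$ outside $Z$. The vector field $-\operatorname{grad}\sqrt f/|\operatorname{grad}\sqrt f|^2$ then has length at most $1$ and decreases $\sqrt f$ at unit rate. By completeness, following it until $\sqrt f\le\delta$ defines a continuous map $r_\delta:Y\to Y$ for each $\delta>0$. The distance between $r_\delta$ and $r_{\delta'}$ is at most $|\delta-\delta'|$. As $\delta\to0$, these maps therefore converge uniformly to a retraction of $Y$ onto $Z$. Hence \emph{$Z$ is connected}.

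Now let $Z_0\subset Y$ consist of the pairs with $x\in D_C$ and $y\in W_C$. This is a nonempty closed submanifold contained in $Z$, and by~(\ref{eq:dim}) it has the same dimension as $Z$. So $Z_0=Z$. If $H^0_x\subset W_C$, then $(x,H_x^0)$ lies in $Z$, and hence $x\in D_C$. This proves~(\ref{eq:locus}).

\subsubsection{Conclusion}

By uniqueness, the Hodge decomposition is equivariant under all of $\Mod_m$. If $gW_C=W_C$, then~(\ref{eq:locus}) gives $D_{gC}=D_C$. So $gC\in N\cdot C$ and $g\in N\cdot\Stab(C)$. The reverse inclusion is clear. This proves~(\ref{eq:main}) and Theorem~\ref{th:fib}.

For $3+3$ anyons with trivial total charge, $\Stab(c)$ is generated by $\tau_1,\tau_2,\tau_4,\tau_5$ and the half twist of all six strands. Up to phases, the leakage free gates found in~\cite{Cui} are thus the only ones.

\section{Exact Entangling Gates in Universal Models}\label{sec:gates}

We turn to the spin $\frac12$ anyons of $SU(2)_k$, with $q=e^{2\pi i/(k+2)}$. A charge of spin $J$ has twist $q^{J(J+1)}$. For a given collection of strands, the full twist therefore acts as a constant times $q^{J(J+1)}$, where $J$ is their total spin. We normalize $\tau_i$ to have eigenvalue $q$ on pairs of spin $1$ and $-1$ on pairs of spin $0$.

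Freedman, Larsen and Wang showed that for $k\ge3$, $k\ne4,8$, the closed image of the braid group on three or more anyons contains the special unitary group of each fusion space~\cite[Theorem 0.1]{FLW}. This gives the last sentence of Theorem~\ref{th:gates}.

\subsection{Qubits at level 13}

Six anyons of total spin $0$ have a five-dimensional fusion space. The computational states $|xy\rangle$ are labeled by the spins $x,y\in\{0,1\}$ of the first and last pairs. In the fifth state $|NC\rangle$, each triple has spin $\frac32$.

The full twist of the first three anyons is $q^6$ on spin $\frac32$ and $q^3$ on spin $\frac12$. Dividing by $\tau_1^2$, we see that $L=\tau_2\tau_1^2\tau_2$ is diagonal. In the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle,|NC\rangle$,
\[
\rho(L)=\mathrm{diag}(q^3,q^3,q)\oplus A,\qquad \rho(\tau_3)=\mathrm{diag}(-1,q,q)\oplus B,
\]
where $A=\mathrm{diag}(q,q^4)$ and $B$ has eigenvalues $q$ and $-1$. This block form was used in~\cite{Cui} to build approximate gates.

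The braid $(L\tau_3)^2$ is the full twist of four strands divided by $\tau_1^2$. On the two-dimensional block these four strands have spin $1$, so $(AB)^2=q^8/q^2=q^6$. Since $\det AB=-q^6$, the Cayley--Hamilton theorem gives $\tr AB=0$. The eigenvalues of $B$ show that $B^4-q(1-q+q^2)$ is a multiple of $B$. Hence
\[
\det B^4A=q^9,\qquad
\tr B^4A=q(1-q+q^2)(q+q^4)=q^2-q^3+q^4+q^5-q^6+q^7 .
\]
For $k=13$, the number $q$ is a primitive fifteenth root of unity, and so
\[
\tr B^4A+q^{10}+q^{14}=(1+q^2+q^4)(1+q^5+q^{10})-(1+q^3+q^6+q^9+q^{12})=0 .
\]
(Behind this is the sporadic identity $\sin^2\frac\pi{10}=\sin\frac\pi{30}\sin\frac{11\pi}{30}$, cf.~\cite{Myerson}.) As $q^{10}q^{14}=q^9$, the eigenvalues of $B^4A$ are $-q^{10}$ and $-q^{14}$. Thus $(B^4A)^{15}=-1$. On the other three states $\tau_3^4L$ acts by powers of $q$. We conclude that
\[
\rho\bigl((\tau_3^4\,\tau_2\tau_1^2\tau_2)^{15}\bigr)=\mathrm{diag}(1,1,1,-1,-1),
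\]
which proves Theorem~\ref{th:gates}(a).

The gate extends to a register of any size $K$. Take $2K+2$ anyons of total spin $0$, and require every initial segment of odd length to have spin $\frac12$. Qubit $i$ is the spin of the first $2i$ anyons. The first $2i-1$ anyons can be moved together as a single strand of spin $\frac12$. Pure braids of this strand and the next two anyons act only on qubit $i$. They are dense there up to phases, because the pure braid group has finite index. Our braid is also pure, and on this strand and the next three anyons it gives controlled-$Z$ on qubits $i$ and $i+1$. These gates are universal and none of them leaks.

\subsection{Qudits at infinitely many levels}

Let $k=2s-2$, where $s$ has at least two distinct prime factors, so that $q^s=-1$. By the Chinese remainder theorem there is an integer $u$ with
\[
1\le u\le s-2,\qquad s\mid u(u+1).
\]
Each qudit will consist of $2u+2$ anyons of total spin $u$, and has dimension $2u+1$. The smallest case is $k=10$, $u=2$.

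As in the approximate constructions of~\cite{BHZS}, we weave part of one qudit through the other. Move the last $2u+1$ anyons of the first qudit together as a cable. Its spin $j$ is an observable of that qudit, taking both values $u\pm\frac12$, and it is conserved by such motions. Let $T$ be the full twist of the first three anyons of the second qudit. Let $M_1,M_2,M_3$ be the standard pure braids taking the cable around these three anyons, so that $TM_1M_2M_3$ is the full twist of the four strands. Our gate is
\[
\beta=\bigl(T\,M_1^{u+1}M_2^{u+1}M_3^{u+1}\bigr)^{s}.
\]
For fixed $j$, the eigenvalues of $M_i$ belong to spins $j\pm\frac12$, and their ratio is $q^{2j+1}$. We also have $q^{2u(u+1)}=1$.

If $j=u+\frac12$, then $M_i^u$ is scalar. So $\beta$ is proportional to the $s$-th power of the full twist of the four strands. Their total spin $J$ is an integer, so $q^{sJ(J+1)}=1$, and $\beta$ acts as a phase.

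If $j=u-\frac12$, then $M_i^{u+1}$ is scalar, so $\beta$ is proportional to $T^s$. This acts only on the second qudit. The three anyons can have spin $\frac12$ or $\frac32$, and the corresponding eigenvalues have ratio $q^{3s}=-1$.

Let $E_\pm$ project onto $j=u\pm\frac12$. We have shown that $\beta$ preserves the computational space and acts there as
\[
\alpha_+E_+\otimes1+\alpha_-E_-\otimes T^s,
\]
where the phases $\alpha_\pm$ do not depend on the total charge. Since $T^s$ is not scalar, this gate is entangling. This proves Theorem~\ref{th:gates}(b).

\section{Summary and Discussion}

Requiring every braid to be leakage free forces irreducible qudits of any dimension to be of Ising type. Requiring only one leakage free entangling braid is compatible with universality. The anyons of section~\ref{sec:gates} have infinite braid group images and irrational squared quantum dimension. They are counterexamples to the general conjecture of~\cite{Cui}, and also to its version in terms of quantum dimensions. For two Fibonacci qubits, on the other hand, every leakage free braid acts by single-qubit operations and swaps.

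We have not settled the Fibonacci problem for arbitrarily large qudits. Statements (A)--(C) hold for all $m$, but for $m\ge10$ a bundle $H^4$ appears and our estimate for the metric on $Y$ no longer applies. We have also not determined all the levels $k$ at which the standard $SU(2)_k$ qubits admit an exact entangling gate. The gate at level $13$ comes from a special relation among roots of unity, and it would be interesting to know whether only finitely many levels have one.

\end{document}
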